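\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\subsetsim}{\mathrel{\substack{\textstyle\subset\\[-0.2ex]\textstyle\sim}}}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1:}}

\begin{document}
\title{\bf\Large Optimal Product Structure for Shallow Minors\\ and Beyond Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hickingbotham and Wood [SIAM J. Discrete Math. 2024] proved that shallow minors inherit product structure. If $G$ has bounded Euler genus, their theorem places every $r$-shallow minor of $G\boxtimes K_\ell$ in a product $J\boxtimes P\boxtimes K_c$, where $P$ is a path and $J$ has treewidth cubic in $r$. We reduce this treewidth to $\min\{(r+2)^2-1,\,2\ell+1\}$, and show that each of the two terms is best possible. For shallow topological minors, the optimal treewidth is $3$. In particular, every $k$-planar graph is contained in $J\boxtimes P\boxtimes K_{f(k)}$ for some graph $J$ of treewidth at most $3$. The best previous bound independent of $k$ was $15\,288\,899$. In addition, we show that without the genus assumption, the treewidth bound of Hickingbotham and Wood is exactly tight.
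\end{abstract}

\section{\large Introduction}

A product structure theorem places each graph of a given class inside a strong product of a few simple graphs. We write $G\subsetsim G'$, and say that $G$ is \emph{contained} in $G'$, when $G'$ has a subgraph isomorphic to $G$. Throughout, $P$ denotes a path of unspecified length. The prototype is the following theorem, proved for planar graphs by Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood~\cite{DJMMUW}, and in this form by Distel, Hickingbotham, Huynh and Wood~\cite{DHHW}.

\begin{thm}[\cite{DHHW,DJMMUW}]\label{Genus}
Each graph of Euler genus $g$ is contained in $H\boxtimes P\boxtimes K_{\max\{2g,3\}}$ for some graph $H$ with $\tw(H)\leq3$.
\end{thm}

In results of this kind, the first quantity to minimise is the treewidth. It appears in the exponent in many applications, whereas the clique only contributes a linear factor. The value $3$ in Theorem~\ref{Genus} cannot be lowered by enlarging the clique, even for planar graphs~\cite{DJMMUW}.

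Dujmovi\'c, Morin and Wood~\cite{DMW} carried Theorem~\ref{Genus} over to $k$-planar graphs and other classes that are not minor-closed. Hickingbotham and Wood~\cite{HW} generalised their method as follows.

\begin{thm}[\cite{HW}]\label{HW}
If $\tw(H)\leq t$, then each $r$-shallow minor of $H\boxtimes P\boxtimes K_\ell$ is contained in $J\boxtimes P\boxtimes K_{\ell(2r+1)^2}$ for some graph $J$ with $\tw(J)\leq\binom{2r+1+t}{t}-1$.
\end{thm}

The beyond planar classes studied in~\cite{HW} consist of shallow minors of $G\boxtimes K_\ell$, where $G$ has bounded Euler genus. For these, Theorems~\ref{Genus} and~\ref{HW} give $\tw(J)\leq\binom{2r+4}{3}-1$. Distel, Hickingbotham, Seweryn and Wood~\cite{DHSW} removed the dependence on $r$ for $(r,s)$-shallow minors, in which the non-root vertices of each branch set have degree at most $s$. Their bound is $15\,288\,899$ for planar $G$, and $963\,922\,179$ for arbitrary genus. As far as we know, these are the best bounds to date that are independent of the depth, even for $k$-planar graphs. Dujmovi\'c, Hickingbotham, Morin and Wood~\cite{DHMW} recently obtained treewidth $3$ in a different setting, namely for bounded-degree graphs in a proper minor-closed class.

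In this paper, we determine the optimal treewidth. The main result needs no degree assumption.

\begin{thm}\label{Main}
For all integers $g,r\geq0$ and $\ell\geq1$ there is an integer $c$ such that, for every graph $G$ of Euler genus at most $g$, every $r$-shallow minor of $G\boxtimes K_\ell$ is contained in $J\boxtimes P\boxtimes K_c$ for some graph $J$ with
\[\tw(J)\leq\min\{(r+2)^2-1,\ 2\ell+1\}.\]
\end{thm}

Restricting the branch sets makes the bound an absolute constant.

\begin{thm}\label{Restricted}
For all integers $g,r,s\geq0$ and $\ell\geq1$ there is an integer $c$ such that, for every graph $G$ of Euler genus at most $g$:
\begin{itemize}
\item[(a)] every $(r,s)$-shallow minor of $G\boxtimes K_\ell$ is contained in $J\boxtimes P\boxtimes K_c$ for some graph $J$ with $\tw(J)\leq8$;
\item[(b)] every $r$-shallow topological minor of $G\boxtimes K_\ell$ is contained in $J\boxtimes P\boxtimes K_c$ for some graph $J$ with $\tw(J)\leq3$.
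\end{itemize}
\end{thm}

We obtain treewidth $3$ for $(g,k)$-planar graphs, powers of bounded-degree graphs on surfaces, $(g,\delta)$-string graphs and $k$-fan-bundle planar graphs. For fan-planar graphs, the bound drops from $19$ to $7$ (Section~\ref{SecBeyond}). The price is a larger clique: our $c$ comes from the sunflower lemma and is not optimised, so we do not improve the row treewidth bounds in~\cite{HW}.

Our last results are lower bounds (Section~\ref{SecLower}). Already for planar $G$, Theorem~\ref{Main} is exactly tight whenever $\ell\geq(r+1)^2$ or $\ell\leq2r+1$, and is within a factor of $2$ otherwise. The constants $8$ and $3$ in Theorem~\ref{Restricted} are optimal. Finally, the bound $\binom{2r+1+t}{t}-1$ in Theorem~\ref{HW} is optimal for all $r$ and $t$, however large a clique is allowed. So any improvement of that bound must use more about $G$ than its product structure.

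The proof of the upper bounds builds on several known ideas. As in~\cite{DJMMUW}, we repeatedly delete a few vertical paths of a BFS tree. As in the work of Illingworth, Scott and Wood~\cite{ISW}, these are chosen by a packing--covering argument against a $K_{3,n}$ minor. Extra separators ensure that each remaining component sees little of what was deleted, as in~\cite{Campbell,Grid}. Keeping new paths away from old ones is in the spirit of~\cite{CCLMST,DHSW}. The new ingredient is that all the branch sets entering a component can be accounted for by just two `hubs'.

\section{\large Preliminaries}

\subsection{\normalsize Notation}

Graphs are finite and simple unless stated otherwise. Let $[a,b]:=\{a,\dots,b\}$ and $[b]:=[1,b]$. We often identify a subgraph with its vertex set. A set of vertices is \emph{connected} if it is non-empty and induces a connected subgraph. Two subgraphs \emph{touch} if they intersect or are joined by an edge. In a rooted tree, each node is its own ancestor and descendant, and $\mu\preceq\nu$ means that $\mu$ is an ancestor of $\nu$. A \emph{root path} is a path that ends at the root.

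\subsection{\normalsize Graph Products and Shallow Minors}

The \emph{strong product} $A\boxtimes B$ has vertex set $V(A)\times V(B)$, and distinct vertices are adjacent if they are equal or adjacent in each coordinate. A \emph{$J$-partition} of $G$ is a partition of $V(G)$ into possibly empty parts indexed by $V(J)$, such that the ends of each edge lie in equal or adjacent parts. A \emph{layering} is a $P$-partition, and its parts are \emph{layers}.

\begin{obs}[\cite{DJMMUW}]\label{Partition}
$G\subsetsim J\boxtimes P\boxtimes K_c$ for some path $P$ if and only if $G$ has a $J$-partition and a layering such that each part has at most $c$ vertices in each layer.
\end{obs}

In this situation, a set of vertices at pairwise distance at most $k$ in $G$ has at most $c(k+1)$ vertices in each part.

A \emph{model} of $G'$ in $G$ assigns pairwise disjoint connected subgraphs of $G$, called \emph{branch sets}, to the vertices of $G'$, so that adjacent vertices receive touching subgraphs. If each branch set has a \emph{root} from which all its vertices are at distance at most $r$ within the branch set, then $G'$ is an \emph{$r$-shallow minor} of $G$. If also each non-root vertex has degree at most $s$ in its branch set, then $G'$ is an \emph{$(r,s)$-shallow minor}~\cite{DHSW}. If $G$ contains a graph obtained from $G'$ by subdividing each edge at most $2r$ times, then $G'$ is an \emph{$r$-shallow topological minor} of $G$.

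\begin{obs}\label{Lift}
Consider a family of connected subgraphs of $G$ with radius at most $r$, such that each vertex of $G$ lies in at most $\ell$ of them. The graph on this family in which touching members are adjacent is an $r$-shallow minor of $G\boxtimes K_\ell$.
\end{obs}

To see this, give the subgraphs through each vertex distinct copies of that vertex.

\subsection{\normalsize Treewidth and Surfaces}

A \emph{tree-decomposition} of $G$ is a family of \emph{bags} $Y_z\subseteq V(G)$ indexed by the nodes of a tree, such that both ends of each edge lie in a common bag, and the bags containing any given vertex index a non-empty subtree. The \emph{treewidth} $\tw(G)$ is the least $k$ such that $G$ has a tree-decomposition with bags of size at most $k+1$.

By Euler's formula, a graph of Euler genus at most $g$ has no $K_{3,2g+3}$ minor. The only other fact about surfaces that we need is the next lemma. It is usually stated for BFS trees~\cite{DMW17,Eppstein}, so we recall the proof.

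\begin{lem}\label{RootPaths}
Let $T$ be a rooted spanning tree of a graph $G$ of Euler genus at most $g$. Then $G$ has a tree-decomposition in which each bag is a union of at most $2g+3$ root paths of $T$.
\end{lem}

\begin{proof}
Assume $|V(G)|\geq3$. Take a cellular embedding of Euler genus at most $g$ and triangulate it, allowing loops and parallel edges. The duals of the edges outside $T$ form a connected spanning subgraph of the dual graph. Let $T^*$ be a spanning tree of this subgraph. By Euler's formula, at most $g$ edges are neither in $T$ nor dual to an edge of $T^*$. Let $Y$ be the union of the root paths from their ends. For each face $f$, let $Y_f$ be the union of $Y$ and the root paths from the vertices of $f$.

Each edge lies in a bag. A vertex $v\notin Y$ belongs to $Y_f$ exactly when $f$ is incident with the subtree $T_v$ of descendants of $v$. A closed curve running closely around $T_v$ visits exactly these faces. It crosses the edge from $v$ to its parent once, and every other edge it crosses is dual to an edge of $T^*$. So these faces form a subtree of $T^*$.
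\end{proof}

The following combination of two facts is standard; see~\cite{Grid}.

\begin{lem}\label{Hitting}
Fix a tree-decomposition of a non-empty graph $G$. Let $\mathcal Z$ be a family of connected sets in $G$, no $N$ of which are pairwise disjoint. Then some non-empty union $F$ of at most $2N$ bags meets every member of $\mathcal Z$, and each component of $G-F$ has all its neighbours in at most two of these bags.
\end{lem}

\begin{proof}
By \cite[(8.7)]{RS}, some set of at most $N-1$ bags meets every member of $\mathcal Z$. Add a non-empty bag. Root the tree, and close the corresponding set of nodes under lowest common ancestors. This gives at most $2N$ nodes, and each component of the rest of the tree is adjacent to at most two of them. Let $F$ be the union of their bags. The bags meeting a given component of $G-F$ all lie in one component of the rest of the tree, and the result follows.
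\end{proof}

\section{\large Shallow Minors of Graphs on Surfaces}

This section proves Theorems~\ref{Main} and~\ref{Restricted}. Both follow from one statement about overlapping trees.

\subsection{\normalsize Tiered Families}

Let $b,d\geq1$ be integers. A \emph{$(b,d)$-tiered family} in $G$ is a finite family $(B_x:x\in X)$ of subtrees of $G$, each equipped with non-empty subtrees $B_x^1\subseteq\dots\subseteq B_x^b=B_x$ and a set $B_x^0\subseteq V(B_x^1)$, such that:
\begin{itemize}
\item[(F1)] each $B_x$ has diameter at most $d$, and each vertex of $G$ is in at most $d$ of the $B_x$;
\item[(F2)] for $j\in[b]$, every vertex with degree greater than $d$ in $B_x^j$ belongs to $B_x^{j-1}$.
\end{itemize}
We call $B_x^0,\dots,B_x^b$ the \emph{tiers} of $B_x$. The \emph{intersection graph} of the family has vertex set $X$, where distinct $x$ and $y$ are adjacent if $B_x$ and $B_y$ share a vertex.

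\begin{thm}\label{Tiered}
For all $g\geq0$ and $d\geq1$ there is an integer $c$ with the following property. The intersection graph of any $(b,d)$-tiered family in a graph of Euler genus at most $g$ is contained in $J\boxtimes P\boxtimes K_c$ for some graph $J$ such that:
\begin{itemize}
\item[(a)] if $\ell\geq1$ and each vertex is in at most $\ell$ of the tiers $B_x^{b-1}$, then $\tw(J)\leq2\ell+1$;
\item[(b)] if the sets $B_x^0$ are pairwise disjoint, then $\tw(J)\leq(b+1)^2-1$.
\end{itemize}
\end{thm}

Part (b) relies on the following counting lemma, which is not needed for (a).

\begin{lem}\label{Counting}
Let $\mathcal H$ be a set in which each element $h$ has a number $\sigma(h)\in[n]$ and a set $W_0(h)$ of size at most $1$. Let $D_1,\dots,D_n\subseteq\mathcal H$ have size at most $2$. Assume that for each $h\in D_i$,
\begin{equation}\label{Persist}
\sigma(h)<i,\quad\text{and}\quad\text{if $\sigma(h)\leq i-3$ then $h\in D_{i-1}$.}
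\end{equation}
Writing $W_j(D):=\bigcup_{h\in D}W_j(h)$, define for $j\geq1$,
\[W_j(i):=\{i-1,i\}\cup W_{j-1}(D_i)\quad\text{and}\quad W_j(h):=W_j(\sigma(h)).\]
If $W_0(h)\subseteq W_1(h)$ for every $h$, then $|W_j(i)|\leq(j+1)^2$ for all $i\in[n]$ and $j\geq1$.
\end{lem}

\begin{proof}
For $i=2,\dots,n$ in turn, replace $D_i$ by $D_{i-1}$ if $D_i\subseteq D_{i-1}$. This preserves the hypotheses and can only enlarge the sets $W_j(i)$. So we may assume that, for $i\geq2$, either $D_i=D_{i-1}$ or some $h\in D_i$ has $\sigma(h)\in\{i-2,i-1\}$. By induction, $W_{j-1}(h)\subseteq W_j(h)$ for all $j\geq1$. Let $E_i:=D_i\cup\{h:\sigma(h)\in\{i-1,i\}\}$. By~\eqref{Persist},
\begin{equation}\label{Between}
\text{if $h\in D_i$ and $\sigma(h)\leq k\leq i$, then $h\in E_k$.}
\end{equation}

\claim{1} If $j\geq1$, $D\subseteq E_i$ and $|D|\leq2$, then $|W_{j-1}(D)\setminus W_j(i)|\leq2$.

\begin{proof}
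We use induction on $j$, the case $j=1$ being clear. Let $j\geq2$. If $h\in D_i$ or $\sigma(h)=i$, then $W_{j-1}(h)\subseteq W_j(i)$. So it suffices to bound the size of
\[R:=W_{j-1}(i-1)\setminus W_j(i)=\big(\{i-2,i-1\}\cup W_{j-2}(D_{i-1})\big)\setminus W_j(i)\]
for $i\geq2$. If $D_i=D_{i-1}$, then $R\subseteq\{i-2\}$. If some $h\in D_i$ has $\sigma(h)=i-1$, then $R=\emptyset$. Otherwise, some $h\in D_i$ has $\sigma(h)=i-2$. Then $W_j(i)$ contains $i-1$ and all of $W_{j-1}(i-2)$, so $R\subseteq W_{j-2}(D_{i-1})\setminus W_{j-1}(i-2)$. Since $D_{i-1}\subseteq E_{i-2}$ by~\eqref{Between}, induction gives $|R|\leq2$.
\end{proof}

\claim{2} If $j\geq1$ and $h\in E_i$, then $|W_j(i)\setminus W_j(h)|\leq2j+1$.

\begin{proof}
If $\sigma(h)=i$, the difference is empty. If $\sigma(h)=i-1$, it lies in $\{i\}\cup(W_{j-1}(D_i)\setminus W_j(i-1))$, which has size at most $3$ by Claim~1 and~\eqref{Between}. Otherwise, $D_i=\{h,h'\}$ for some $h'$, possibly equal to $h$. The difference then lies in $\{i-1,i\}\cup R$, where $R:=W_{j-1}(h')\setminus W_j(h)$. We show by induction on $j$ that $|R|\leq2j-1$, which is clear for $j=1$. Let $j\geq2$. If $\sigma(h)\leq\sigma(h')$, then $h\in E_{\sigma(h')}$, and the claim for $j-1$ gives $|R|\leq2j-1$. Otherwise $h'\in E_{\sigma(h)}$, and $|R|\leq2$ by Claim~1.
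\end{proof}

Clearly $|W_1(i)|\leq4$. Let $j\geq2$. We may assume that $D_i=\{h,h'\}$ with $\sigma(h)\leq\sigma(h')$, so $h\in E_{\sigma(h')}$. By induction and Claim~2,
\[|W_j(i)|\leq2+|W_{j-1}(h)|+|W_{j-1}(h')\setminus W_{j-1}(h)|\leq2+j^2+(2j-1)=(j+1)^2.\qedhere\]
\end{proof}

\subsection{\normalsize Key Tool}

\begin{proof}[Proof of Theorem~\ref{Tiered}]
Let $(B_x:x\in X)$ be the family and let $G$ be the host graph. Adding edges between components, we may assume that $G$ is connected. Fix a BFS tree $T$ of $G$ with root $\rho$. The \emph{layers} of $G$ are the sets of vertices at a given distance from $\rho$. For each $x\in X$, fix a vertex $v_x\in B_x^1$.

We construct a rooted tree whose nodes are called \emph{stages}. Each stage $\nu$ has a connected set $C_\nu\subseteq V(G)$ and a non-empty set $F_\nu\subseteq C_\nu$. The root has $C_\nu=V(G)$ and $F_\nu=\{\rho\}$. A stage $\nu$ has one child $\nu'$ for each component $C_{\nu'}$ of $G[C_\nu]-F_\nu$. Thus $C_\nu$ is a component of $G-F_{<\nu}$, where $F_{<\nu}:=\bigcup_{\mu\prec\nu}F_\mu$. Once the construction ends, the sets $F_\nu$ partition $V(G)$.

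Since $B_x$ is connected, there is a unique stage $\nu$ with $B_x\subseteq C_\nu$ and $B_x\cap F_\nu\neq\emptyset$. Call it the \emph{colour} $\gamma(x)$ of $B_x$. Say $B_x$ is \emph{old} at $\nu$ if $\gamma(x)\prec\nu$. A tree that meets $C_\nu$ is old if it meets $F_{<\nu}$, and is contained in $C_\nu$ otherwise. Let $U_\nu$ be the set of vertices of $C_\nu$ that lie in old trees.

The \emph{pieces} of $\nu$ are the individual vertices of $F_\nu\cap U_\nu$ and the components of $G[F_\nu\setminus U_\nu]$. Pieces of the second kind are \emph{trunks}. By the previous paragraph,
\begin{equation}\label{Trunk}
\text{every tree that meets a trunk of $\nu$ has colour $\nu$.}
\end{equation}
A \emph{terminal} of $\nu$ is a piece of a strict ancestor of $\nu$ that is adjacent to $C_\nu$. A \emph{hub} at $\nu$ is a terminal of $\nu$ or a vertex of $U_\nu$. For a terminal $h$, let $\sigma(h)$ be the stage of which $h$ is a piece. For $h\in U_\nu$, let $\sigma(h):=\nu$. Hubs with different values of $\sigma$ are regarded as distinct. For a hub $h$ at $\nu$ and $j\in[0,b]$, let
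\[\Gamma_j(h):=\begin{cases}\{\sigma(h)\}&\text{if $h$ is a trunk,}\\
\{\gamma(x):h\in B_x^j\text{ and $B_x$ is old at $\nu$}\}&\text{otherwise.}\end{cases}\]
For a terminal $h$ this set does not depend on $\nu$, since every tree through $h$ has colour $\preceq\sigma(h)$.

A connected set $Z\subseteq C_\nu$ is \emph{tame} at $\nu$ if there is a set $D$ of at most two hubs at $\nu$ such that:
\begin{itemize}
\item[(T1)] every terminal of $\nu$ adjacent to $Z$ is in $D$; and
\item[(T2)] if $j\in[b]$, $B_x$ is old at $\nu$, and $B_x^j$ meets $Z$, then $\gamma(x)\in\Gamma_{j-1}(h)$ for some $h\in D$.
\end{itemize}
Otherwise $Z$ is \emph{wild}. None of this depends on the choice of $F_\nu$. Let $m:=2+2(2g+3)(d+1)$. We maintain the following invariant for each non-root stage $\nu$:
\begin{equation}\label{Invariant}
\text{$F_{<\nu}$ is connected, $\nu$ has at most $m$ terminals, and $C_\nu$ is tame at the parent of $\nu$.}
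\end{equation}
This holds for the children of the root, with $D=\emptyset$.

\claim{1} There is an integer $N=N(g,d)$ such that if $\nu$ satisfies~\eqref{Invariant}, then $C_\nu$ does not contain $N$ pairwise disjoint wild sets.

\begin{proof}
Let $Z_1,\dots,Z_N$ be pairwise disjoint connected subsets of $C_\nu$. We show that one of them is tame if $N$ is large. Each old tree that meets $C_\nu$ also meets a terminal. So by (F1) and~\eqref{Trunk}, these trees have at most $md$ colours. For each such tree $B_x$, fix a path $Q_x$ in $B_x$ from $v_x$ to $F_{<\nu}$.

For each $n\in[N]$ and each colour $\alpha\prec\nu$ of a tree meeting $Z_n$, define a walk as follows. Choose $x$ and $j\in[b]$, with $j$ minimum, such that $\gamma(x)=\alpha$ and $B_x^j$ meets $Z_n$. Start at a vertex of $Z_n\cap B_x^j$, follow the path in $B_x^j$ to $v_x$, and then follow $Q_x$. Stop at the first vertex outside $C_\nu$, which lies in a terminal. Let $S_n\subseteq U_\nu$ be the set of vertices of $C_\nu$ on the walks defined for $n$. Then $|S_n|\leq s:=2md^2$.

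Each $S_n$ meets at most $s$ of the sets $Z_{n'}$. So there is a set of at least $N/(2s+1)$ indices in which $S_n\cap Z_{n'}=\emptyset$ whenever $n\neq n'$. By the sunflower lemma~\cite{ER}, if $N$ is large enough, then this set has a subset $I$ with
\[|I|>(2g+2)\tbinom{s+m}{3}+(s+m)d(d+1)\]
such that all the intersections $S_n\cap S_{n'}$ with distinct $n,n'\in I$ equal the same set $S$. Note that $S\cap Z_n=\emptyset$ for $n\in I$. Let $\mathcal K$ consist of the vertices of $S$ and the terminals of $\nu$. These are at most $s+m$ pairwise disjoint hubs.

For $n\in I$, cut each walk for $n$ at its first vertex in a member of $\mathcal K$, and call that member the \emph{end} of the walk. Let $Z_n^+$ be $Z_n$ together with all non-final vertices of the cut walks. Then $Z_n^+$ is connected and $Z_n^+\subseteq Z_n\cup(S_n\setminus S)$. So the sets $Z_n^+$ are pairwise disjoint and avoid the members of $\mathcal K$. Let $D(n)$ be the set of members of $\mathcal K$ adjacent to $Z_n^+$. It contains every terminal adjacent to $Z_n$ and the end of every walk for $n$. Since $G$ has no $K_{3,2g+3}$ minor, at most $(2g+2)\binom{s+m}{3}$ indices $n\in I$ have $|D(n)|\geq3$.

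Call a walk with parameters $x,j$ \emph{bad} if its end $h$ is not a trunk and $h\notin B_x^{j-1}$. There are at most $(s+m)d$ possible pairs $(h,x)$. Fix one, and consider a bad walk for $n$ with this pair. If $v_x$ is a non-final vertex of the cut walk, then $v_x\in Z_n^+$, which happens for at most one $n$. Otherwise the cut walk lies in $B_x^j$. Then $B_x^j$ is the first tier of $B_x$ containing $h$, so $(h,x)$ determines $j$. By (F2), $h$ has at most $d$ neighbours in $B_x^j$, and one of them is in $Z_n^+$. This happens for at most $d$ values of $n$. Hence at most $(s+m)d(d+1)$ indices have a bad walk.

So some $n\in I$ has $|D(n)|\leq2$ and no bad walk. The end $h$ of its walk with parameters $x,j$ satisfies $\gamma(x)\in\Gamma_{j-1}(h)$; when $h$ is a trunk, this is~\eqref{Trunk}. Since $j$ was minimum and the tiers are nested, $D(n)$ satisfies (T1) and (T2) for $Z_n$.
\end{proof}

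\claim{2} If $\nu$ satisfies~\eqref{Invariant}, then $F_\nu$ can be chosen with at most $k:=2N(2g+3)(d+1)$ vertices in each layer, so that every child of $\nu$ satisfies~\eqref{Invariant}.

\begin{proof}
Obtain $G_\nu$ from $G[C_\nu\cup F_{<\nu}]$ by contracting the connected set $F_{<\nu}$ to a vertex $\rho^*$. Then $G_\nu$ has Euler genus at most $g$. By following an old tree, each vertex of $U_\nu$ can reach $\rho^*$ within $G_\nu[U_\nu\cup\{\rho^*\}]$ in at most $d$ steps. Take a BFS tree of this subgraph rooted at $\rho^*$. Extend it to a spanning tree of $G_\nu$ by joining each vertex of $C_\nu\setminus U_\nu$ to its parent in $T$, or to $\rho^*$ if that parent is in $F_{<\nu}$.

A \emph{ray} is a root path of this spanning tree with $\rho^*$ removed. A ray consists of a possibly empty path in $C_\nu\setminus U_\nu$ with at most one vertex in each layer, followed by at most $d$ vertices of $U_\nu$. By Lemma~\ref{RootPaths}, $G[C_\nu]$ has a tree-decomposition in which each bag is a union of at most $2g+3$ rays. Apply Lemma~\ref{Hitting} to the family of wild sets, using Claim~1, and let $F_\nu$ be the resulting set. It is a union of at most $2N(2g+3)$ rays. So it has at most $k$ vertices in each layer, and $F_{<\nu}\cup F_\nu$ is connected.

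Let $\nu'$ be a child of $\nu$. Since $C_{\nu'}$ avoids $F_\nu$, it is tame at $\nu$. By (T1), it is adjacent to at most two terminals of $\nu$. Its neighbours in $F_\nu$ lie on at most $2(2g+3)$ rays contained in $F_\nu$, and each such ray meets at most $d+1$ pieces of $\nu$. So $\nu'$ has at most $m$ terminals.
\end{proof}

This completes the construction. Let $J$ be the graph on the stages in which distinct $\mu$ and $\nu$ are adjacent if a tree of colour $\mu$ meets a tree of colour $\nu$. The colour classes form a $J$-partition of the intersection graph. Put $x$ in layer $\lfloor\dist_G(\rho,v_x)/(2d)\rfloor$. By (F1), this is a layering of the intersection graph, and the trees in one of its layers lie within $4d$ layers of $G$. Each tree of colour $\nu$ meets $F_\nu$, so each colour class has at most $c:=4d^2k$ elements in each layer. By Observation~\ref{Partition}, it remains to bound $\tw(J)$.

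For a stage $\nu$ and $j\in[b]$, let
\[\Gamma_j(\nu):=\{\nu\}\cup\{\gamma(x):\gamma(x)\preceq\nu\text{ and }B_x^j\cap C_\nu\neq\emptyset\}.\]
The sets $\Gamma_b(\nu)$ form a tree-decomposition of $J$. Indeed, if $B_x$ and $B_y$ share a vertex of $F_\nu$, then $\gamma(x),\gamma(y)\in\Gamma_b(\nu)$. Also, if $\alpha\in\Gamma_b(\nu)$ and $\alpha\preceq\mu\preceq\nu$, then $\alpha\in\Gamma_b(\mu)$ because $C_\nu\subseteq C_\mu$.

Let $D_\nu:=\emptyset$ for the root, whose bag has size $1$. For any other stage $\nu$, with parent $\nu^-$, let $D_\nu$ witness that $C_\nu$ is tame at $\nu^-$. By (T2),
\begin{equation}\label{Recursion}
\Gamma_j(\nu)\subseteq\{\nu^-,\nu\}\cup\bigcup_{h\in D_\nu}\Gamma_{j-1}(h)\qquad\text{for each }j\in[b].
\end{equation}
Under the hypothesis of (a), $|\Gamma_{b-1}(h)|\leq\ell$ for every hub $h$. So every bag has size at most $2\ell+2$, which proves (a).

For (b), fix a stage, and name the stages on the path from the root to it $1,\dots,n$. Let $\mathcal H:=D_1\cup\dots\cup D_n$ and $W_0(h):=\Gamma_0(h)$. By hypothesis, $|W_0(h)|\leq1$. Each $h\in D_i$ is a hub at stage $i-1$, so $\sigma(h)<i$. If $\sigma(h)\leq i-3$, then $h$ is a terminal of stage $i-2$ that is adjacent to $C_{i-1}$, so $h\in D_{i-1}$ by (T1). Thus~\eqref{Persist} holds. Define the sets $W_j$ as in Lemma~\ref{Counting}. By definition, $\Gamma_j(h)\subseteq\Gamma_j(\sigma(h))$ for $j\in[b]$. So~\eqref{Recursion} and induction on $j$ give $\Gamma_j(i)\subseteq W_j(i)$. In particular, $W_0(h)\subseteq\Gamma_1(h)\subseteq W_1(h)$. Lemma~\ref{Counting} now gives $|\Gamma_b(n)|\leq(b+1)^2$, as required.
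\end{proof}

\subsection{\normalsize From Models to Tiered Families}

\begin{proof}[Proof of Theorems~\ref{Main} and~\ref{Restricted}]
Let $G'$ be the given minor of $G\boxtimes K_\ell$. For a topological minor, the \emph{root} of a vertex of $G'$ is its image in the subdivision. Let $X\subseteq V(G)$ be the set of projections of the roots. The \emph{class} of $x\in X$ consists of the at most $\ell$ vertices of $G'$ whose roots project to $x$. Let $\widehat G$ be obtained from $G$ by subdividing each edge once; it has the same Euler genus as $G$.

In each case we give a tiered family $(B_x:x\in X)$ in $\widehat G$ with $B_x^0=\{x\}$, such that $B_x$ meets $B_y$ whenever the classes of $x$ and $y$ are adjacent in $G'$. Then $G'\subsetsim I\boxtimes K_\ell$, where $I$ is the intersection graph. So it suffices to apply Theorem~\ref{Tiered} and multiply $c$ by $\ell$.

First let $G'$ be an $r$-shallow minor. Let $M_x\subseteq G$ be the union of the projections of the branch sets in the class of $x$. Each vertex of $G$ is in at most $\ell$ of the $M_x$, and adjacent classes give touching subgraphs. Take a BFS tree of $M_x$ rooted at $x$; it has height at most $r$. For $j\in[0,r]$, let $T_x^j\subseteq\widehat G$ be the subdivision of its subtree on the vertices of depth at most $j$. Obtain $T_x^+$ from $T_x^r$ by attaching, as a leaf, the subdivision vertex of each remaining edge of $G$ with an end in $M_x$. If $M_x$ and $M_y$ touch, then $T_x^+$ meets $T_y^+$. Each vertex of $\widehat G$ is in at most $\ell$ of the trees $T_x^r$, and in at most $2\ell$ of the trees $T_x^+$.

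The tiers $\{x\},T_x^1,\dots,T_x^r,T_x^+$ give an $(r+1,d)$-tiered family with $d=\max\{4r+2,2\ell\}$, since a vertex of degree at least $3$ in one tier belongs to the previous tier. The two parts of Theorem~\ref{Tiered} give Theorem~\ref{Main}.

If $G'$ is an $(r,s)$-shallow minor, then every vertex other than $x$ has degree at most $\ell s$ in $M_x$. So the tiers $\{x\},T_x^r,T_x^+$ give a $(2,d)$-tiered family with $d=\max\{4r+2,2\ell,\ell s\}$. Theorem~\ref{Tiered}(b) gives Theorem~\ref{Restricted}(a).

Finally, let $G'$ be an $r$-shallow topological minor. For each pair of distinct $x,y\in X$ with adjacent classes, choose an $xy$-path of $G$ within the projection of one subdivided edge between these classes. Each vertex of $G$ is internal to at most $\ell$ of the chosen paths. Let $P_{xy}=P_{yx}$ be the corresponding path in $\widehat G$. Each vertex of $\widehat G$ is internal to at most $2\ell+1$ of these. Let $B_x^1$ be a BFS tree, rooted at $x$, of the union of $x$ and all the paths $P_{xy}-y$. Both $B_x^1$ and $B_y^1$ contain the non-empty interior of $P_{xy}$. Each vertex other than $x$ has degree at most $4\ell+2$ in $B_x^1$, and each vertex is in at most $4\ell+3$ trees. So this is a $(1,d)$-tiered family with $d=\max\{8r+2,4\ell+3\}$. Theorem~\ref{Tiered}(b) gives Theorem~\ref{Restricted}(b).
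\end{proof}

\section{\large Beyond Planar Graphs}\label{SecBeyond}

We now apply these results to the classes studied in~\cite{DHSW,DMW,HW}. In each statement, $c$ depends only on the parameters of the class.

\subsection{\normalsize\boldmath Shortcut Systems, $(g,k)$-Planar Graphs, Powers and String Graphs}

A \emph{$(k,d)$-shortcut system} in $G$ is a set $\mathcal P$ of paths of length at most $k$, such that each vertex is internal to at most $d$ of them. Joining the ends of each path by an edge gives the graph $G^{\mathcal P}$. A graph is \emph{$(g,k)$-planar} if it can be drawn in a surface of Euler genus at most $g$ with at most $k$ crossings on each edge; the case $g=0$ gives the \emph{$k$-planar} graphs. A \emph{$(g,\delta)$-string graph} is the intersection graph of curves in such a surface, no three through one point, each involved in at most $\delta$ intersections. The graph $G_d^k$ joins two vertices of $G$ if they are linked by a path of length at most $k$ whose internal vertices have degree at most $d$. It equals the power $G^k$ when $G$ has maximum degree at most $d$.

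\begin{cor}\label{Three}
Each of the following is contained in $J\boxtimes P\boxtimes K_c$ for some graph $J$ with $\tw(J)\leq3$:
\begin{itemize}
\item[(a)] $G^{\mathcal P}$, where $\mathcal P$ is a $(k,d)$-shortcut system in a graph $G$ of Euler genus at most $g$;
\item[(b)] $G_d^k$, where $G$ has Euler genus at most $g$;
\item[(c)] every $(g,k)$-planar graph;
\item[(d)] every $(g,\delta)$-string graph.
\end{itemize}
\end{cor}

\begin{proof}
Routing the paths through distinct copies of each vertex shows that $G^{\mathcal P}$ is a $k$-shallow topological minor of $G\boxtimes K_{d+1}$, as noted in~\cite{HW}. So (a) follows from Theorem~\ref{Restricted}(b). The paths defining $G_d^k$ form a $(k,k^2d^k)$-shortcut system, giving (b). By~\cite{DMW}, the graphs in (c) and (d) are contained in $G^{\mathcal P}$ for some graph $G$ of Euler genus at most $g$, where $\mathcal P$ is respectively a $(k+1,2)$-shortcut system and a $(\delta+1,\delta+1)$-shortcut system.
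\end{proof}

The bound $3$ is optimal in (a)--(c), since these classes include all planar graphs.

\subsection{\normalsize Fan-Bundle Planar and Fan-Planar Graphs}

Partition the edges at each vertex $x$ of a graph $G'$ into \emph{bundles}. Form a graph on the vertices and bundles of $G'$ by joining each vertex $x$ to its bundles, and joining the two bundles that contain each edge. Then $G'$ is \emph{$(g,k)$-fan-bundle planar}~\cite{ABKKS,DHSW} if, for some choice of bundles, this graph can be drawn in a surface of Euler genus at most $g$ so that edges between bundles are uncrossed and every other edge has at most $k$ crossings.

\begin{cor}\label{Bundle}
Every $(g,k)$-fan-bundle planar graph is contained in $J\boxtimes P\boxtimes K_c$ for some graph $J$ with $\tw(J)\leq3$.
\end{cor}

\begin{proof}
We may assume that no three edges cross at one point. Put a vertex at each crossing, and a midpoint on each edge between bundles. Consider the subgraph formed by $x$, the subdivided edges from $x$ to its bundles, and the edges from these bundles to midpoints. Let $B_x^1$ be a BFS tree of it rooted at $x$, and let $B_x^0$ consist of $x$ and its bundles. The sets $B_x^0$ are pairwise disjoint, and all other vertices have degree at most $4$ and lie in at most two trees. So this is a $(1,2k+4)$-tiered family, and its intersection graph contains the given graph. Apply Theorem~\ref{Tiered}(b).
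\end{proof}

Hickingbotham and Wood~\cite{HW} proved that every fan-planar graph is a $1$-shallow minor of $G\boxtimes K_3$ for some planar graph $G$, and deduced the bound $19$. Theorem~\ref{Main} gives the following.

\begin{cor}\label{Fan}
Every fan-planar graph is contained in $J\boxtimes P\boxtimes K_c$ for some graph $J$ with $\tw(J)\leq7$.
\end{cor}

We do not know whether $7$ is optimal for fan-planar graphs.

As a sample application, a subgraph of $J\boxtimes P\boxtimes K_c$ with $\tw(J)\leq t$ has $p$-centred chromatic number at most $c(p+1)\binom{p+t}{t}$; see~\cite{DMW,HW}. So this number is $O(p^4)$ for each class in Corollaries~\ref{Three} and~\ref{Bundle}, and $O(p^8)$ for fan-planar graphs. The exponent obtained in~\cite{DHSW} for $k$-planar graphs is $15\,288\,900$.

\section{\large Lower Bounds}\label{SecLower}

\subsection{\normalsize Shallow Minors of Planar Graphs}

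The case $r=0$ of the next theorem is due to Dujmovi\'c et al.~\cite{DJMMUW}. The construction, which repeatedly attaches a long path to an edge, resembles theirs and the one used by Joret and Micek~\cite{JM} for weak colouring numbers.

\begin{thm}\label{PlanarLower}
Let $r\geq0$ and $\ell,c\geq1$ be integers, and let $p:=\min\{\ell,(r+1)^2\}$ and $q:=\min\{\ell,2r+1\}$. There is a planar graph $G$ and an $r$-shallow minor $G'$ of $G\boxtimes K_\ell$ such that if $G'\subsetsim J\boxtimes P\boxtimes K_c$, then $J$ contains $K_{p+q+2}$. In particular, $\tw(J)\geq p+q+1$.
\end{thm}

\begin{proof}
Each vertex $w$ of $G$ will have a \emph{load} $\Lambda(w)$, which is a set of at most $\ell$ pairs $(x,j)\in V(G)\times[0,r]$. We call $x$ an \emph{owner} of $w$ and $j$ its \emph{tag}. Let $M$ be sufficiently large in terms of $r$ and $c$.

Start with one edge, and give each end $w$ the load $\{(w,0)\}$. Then perform $(r+2)^2$ rounds. In a round, consider each current edge $uv$, each $A\subseteq\Lambda(u)\cup\Lambda(v)$, and each $\varepsilon\in\{0,1\}$. Add a path $w_0\dots w_M$ whose vertices are all adjacent to $u$ and $v$, with loads
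\[\Lambda(w_i):=\{(x,j+1):(x,j)\in A\}\cup\{(w_{i-j},j):0\leq j\leq\min\{\varepsilon,i\}\},\]
provided that these have size at most $\ell$ and tags at most $r$. Each addition glues a planar graph along an edge, so the resulting graph $G$ is planar.

By induction on the tag, the vertices owned by $x$ induce a subgraph of radius at most $r$ about $x$. Let $G'$ be the graph on $V(G)$ in which two vertices are adjacent if their subgraphs touch. Then $G\subseteq G'$, and $G'$ is an $r$-shallow minor of $G\boxtimes K_\ell$ by Observation~\ref{Lift}.

Take a $J$-partition of $G'$ as in Observation~\ref{Partition}. We mark vertices in distinct parts, beginning with one end $a_0$ of the initial edge. The $n$-th \emph{move} specifies $uv$, $A$ and $\varepsilon$, and inspects the corresponding path added in round $n$. Its vertices have a common neighbour, so each part contains at most $3c$ of them. As $M$ is large, it has $3c+1$ consecutive vertices outside the parts of all marked vertices. Hence some $w_{i-1}$ and $w_i$ lie in two distinct new parts. Mark both, and say that the move \emph{produces} $w_i$. The load of $w_i$ has $|A|+1+\varepsilon$ elements.

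Ignore the bound $\ell$ for the moment. A \emph{chain} at a vertex $a$ is a sequence of neighbours $y_0,y_1,\dots$ of $a$ obtained as follows. Produce $y_0$ from any edge at $a$ with $A=\emptyset$ and $\varepsilon=0$. For $j\geq1$, produce $y_j$ from $ay_{j-1}$ with $A=\Lambda(y_{j-1})$ and $\varepsilon=1$. Then $y_j$ has $2j+1$ owners, all marked during this chain, and its tags are at most $j$.

In the first phase, for $k=1,\dots,r$, run a chain at $a_{k-1}$ up to $y_{k-1}$. Then produce $a_k$ from $a_{k-1}y_{k-1}$ with $A=\Lambda(a_{k-1})\cup\Lambda(y_{k-1})$ and $\varepsilon=1$. By induction, $a_k$ has $k^2+(2k-1)+2=(k+1)^2$ owners, all marked, and its tags are at most $k$. Let $a$ be the last vertex of this phase. In the second phase, run a chain at $a$ up to $y_r$, and let $a'$ be its last vertex.

If a prescribed move would give a load of size greater than $\ell$, then instead use $\varepsilon=0$ and an $(\ell-1)$-element subset of $A$, and end the current phase with this move. In all cases, $a$ has $p$ marked owners, and its neighbour $a'$ has $q$ other marked owners.

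Make one last move on $aa'$ with $A=\emptyset$ and $\varepsilon=0$, marking $w$ and $w'$. At most $(r+2)^2$ moves have been made. Since $\{a,a',w,w'\}$ is a clique in $G$, the owners of $a$ and $a'$ together with $w$ and $w'$ form a clique in $G'$. These $p+q+2$ vertices lie in distinct parts.
\end{proof}

Here $p+q+1=(r+2)^2-1$ if $\ell\geq(r+1)^2$, and $p+q+1=2\ell+1$ if $\ell\leq2r+1$. So Theorem~\ref{Main} is tight in both ranges. Every $1$-shallow minor is a $(1,1)$-shallow minor, so $r=1$ and $\ell=4$ show that Theorem~\ref{Restricted}(a) is tight. The case $r=0$ shows that Theorem~\ref{Restricted}(b) is tight. For $2r+1<\ell<(r+1)^2$, the optimal treewidth lies between $\ell+2r+2$ and $2\ell+1$, and we leave its exact value open.

\subsection{\normalsize Shallow Minors of Arbitrary Products}

We now show that the treewidth bound in Theorem~\ref{HW} cannot be improved. The graph $H$ below is a version of the extremal graph for weak colouring numbers found by Grohe, Kreutzer, Rabinovich, Siebertz and Stavropoulos~\cite{GKRSS}.

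\begin{thm}\label{GeneralLower}
Let $r\geq0$ and $t,c\geq1$ be integers, and let $n:=\binom{2r+1+t}{t}$. There is a graph $H$ with $\tw(H)\leq t$, a path $Q$, and an $r$-shallow minor $G'$ of $H\boxtimes Q\boxtimes K_{2n}$ such that if $G'\subsetsim J\boxtimes P\boxtimes K_c$, then $\tw(J)\geq n-1$.
\end{thm}

\begin{proof}
Let $\Theta$ be the graph whose $n$ vertices are the non-negative integer vectors of length $t$ with sum at most $2r+1$. For $k\in[t]$, join $v$ to $v^{(k)}:=(v_1,\dots,v_{k-1},v_k+1,0,\dots,0)$ whenever the latter is a vertex. Label the vertices $1,\dots,n$ in decreasing lexicographic order. The neighbours of $v$ with smaller labels are the vertices $v^{(k)}$. They form a clique, since $(v^{(k')})^{(k)}=v^{(k)}$ for $k<k'$. The lexicographic successor of $v$ is one of them, so consecutive labels are adjacent.

For $i\in[n-1]$, incrementing the coordinates from left to right gives a path $n=q_0>q_1>\dots>q_e=i$ in $\Theta$ with $1\leq e\leq2r+1$. Let $I_i:=\{q_1,\dots,q_e\}$ and $\mu(i):=q_{\min\{e,r+1\}}$. Then $i\leq\mu(i)<n$, and each element of $I_i$ is within $r$ steps of $\mu(i)$ along this path.

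For $i=n-1,\dots,1$ in turn, and finally for $i=n$, define
\[L_i:=\begin{cases}(M_{i+1}\cdots M_{\mu(i)})^2&\text{if }i<n,\\ \max\{L_1,\dots,L_{n-1}\}&\text{if }i=n,\end{cases}
\qquad\text{and}\qquad M_i:=n^2c(L_i+2n+1),\]
where an empty product equals $1$. Let $T$ be the rooted tree with levels $1,\dots,n$ in which each node at level $i-1$ has $M_i$ children. Let $H$ be the graph on $V(T)$ that joins a node at level $i$ to its ancestor at level $j$ whenever $ij\in E(\Theta)$. The ancestors adjacent to any node form a clique of size at most $t$, so $\tw(H)\leq t$. Also $T\subseteq H$. Let $Q$ be the path on $[L_n]$.

The vertices of $G'$ are subgraphs of $H\boxtimes Q$, adjacent when they touch. Each single vertex of $H\boxtimes Q$ is a vertex of $G'$. The remaining vertices are called \emph{special}. For a node $y$ at level $i<n$, let $\mathcal D(y)$ be its set of descendants at level $\mu(i)$. Assign a distinct $\lambda\in[L_i]$ to each ordered pair $(z,z')$ of elements of $\mathcal D(y)$. For this pair, create two special vertices of \emph{type} $i$, one \emph{based} at $z$ and one based at $z'$. The one based at $z$ is the subgraph induced by
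\[\{(y',\lambda):\text{$y'$ is an ancestor or descendant of $z$ whose level is in $I_i$}\},\]
and similarly for $z'$. Both have radius at most $r$ and contain $(y,\lambda)$. Each vertex of $H\boxtimes Q$ lies in at most two special vertices of each type. By Observation~\ref{Lift}, $G'$ is an $r$-shallow minor of $H\boxtimes Q\boxtimes K_{2n}$.

Suppose that $G'\subsetsim J\boxtimes P\boxtimes K_c$ with $\tw(J)\leq n-2$, and identify the vertices of $J$ with the parts given by Observation~\ref{Partition}. Fix a tree-decomposition of $J$ with bags of size at most $n-1$, and add edges so that every bag is a clique. Vertices of type $i$ are at pairwise distance at most $L_i+2n$ in $G'$, so each part contains at most $M_i/n^2$ of them. Likewise, each part has at most $M_n/n^2$ vertices in total.

For a node $y$ at level $n-1$, let $\Pi(y)$ be the set of parts that contain a special vertex based at an ancestor of $y$.

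\claim{1} $\Pi(y)$ is a clique of $J$ with at most $n-2$ vertices.

\begin{proof}
Let $\Sigma$ be any set of at most $n-1$ parts. For some child $u$ of $y$, the path $\{u\}\times Q$ in $G'$ avoids all parts in $\Sigma$. Every special vertex based at an ancestor of $y$ has a neighbour on this path, since each $I_i$ contains a neighbour $q_1\geq\mu(i)$ of $n$. So $J-\Sigma$ has a connected subgraph that touches every member of $\Pi(y)$.

Two non-adjacent vertices of $J$ lie in no common bag, so they are separated by a subset $\Sigma$ of a bag that contains neither of them. Hence $\Pi(y)$ is a clique, and $|\Pi(y)|\leq n-1$. If equality held, then taking $\Sigma=\Pi(y)$ would give a $K_n$ minor in $J$.
\end{proof}

Let $y$ be a node at level $i<n$. For $z\in\mathcal D(y)$, let $\Pi_i(z)$ be the set of parts containing a vertex of type $i$ based at $z$. By Claim~1, $\Pi_i(z)$ is a non-empty clique. Any two of these cliques touch, because the two special vertices created for a pair $(z,z')$ are adjacent. By the Helly property of subtrees, some bag $\Sigma(y)$ meets $\Pi_i(z)$ for every $z\in\mathcal D(y)$.

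Let $y_1$ be the root of $T$. For $i=2,\dots,n-1$, the set $\Sigma(y_1)\cup\dots\cup\Sigma(y_{i-1})$ has fewer than $n^2$ parts, which together contain fewer than $M_i$ vertices of type $i$. So $y_{i-1}$ has a child $y_i$ such that none of these parts contains a vertex of type $i$ based at a descendant of $y_i$. For each $i\in[n-1]$, choose $\pi_i\in\Sigma(y_i)\cap\Pi_i(y_{\mu(i)})$. By the choice of $y_i$, we have $\pi_i\notin\Sigma(y_j)$ for $j<i$. So $\pi_1,\dots,\pi_{n-1}$ are distinct members of $\Pi(y_{n-1})$, contradicting Claim~1.
\end{proof}

We finish with an open problem that lies between Theorems~\ref{Main} and~\ref{GeneralLower}. If $G$ excludes a fixed apex graph as a minor, can the treewidth for $r$-shallow minors of $G\boxtimes K_\ell$ be bounded independently of $r$?

\end{document}
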